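# One test function gives the Hölder exponent $c/L$ for nonlocal equations with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosconi proved that bounded solutions of nonlocal divergence-form equations with ellipticity ratio $L$ are Hölder continuous with exponent $a_\delta L^{-1-\delta}$, for every $\delta>0$. We give a short, elementary proof of a stronger statement: the exponent is $c/L$, and the constant in the estimate does not depend on $L$. The proof tests the equation with a truncated, weighted power of $u(x)-u(z)$ and integrates in $z$. It uses no Sobolev inequality, De Giorgi or Moser iteration, comparison principle or Harnack inequality. A separate example shows that the order $1/L$ is optimal when $N>2s$.

## 1. Introduction

Fix $N\ge1$, $0<s<1$ and $L\ge 1$. Let $k$ be measurable with $1\le k(x,y)=k(y,x)\le L$, and put
$$
J(x,y)=\frac{k(x,y)}{|x-y|^{N+2s}},\qquad
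[u]_{s,\Omega}^2=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy .
$$
We call $u\in L^\infty(\mathbb R^N)$ a *solution* in a ball $B$ if $[u]_{s,B}<\infty$ and
$$
\iint_{\mathbb R^{2N}}(u(x)-u(y))(\varphi(x)-\varphi(y))\,J(x,y)\,dx\,dy=0 \tag{1}
$$
for every bounded $\varphi$ with compact support in $B$ and $[\varphi]_{s,B}<\infty$. The integral converges absolutely. These test functions belong to $W^{s,2}_0(B)$, so the bounded weak solutions considered in [14] are solutions in this sense.

Throughout, $c$ and $C$ denote positive constants that depend **only on $N$ and $s$** and may change from line to line. We write $t_\pm=\max\{\pm t,0\}$ and $B_r=B_r(0)$.

### Known results

Hölder continuity of solutions has been proved by Nash's method (Komatsu [13]), by probabilistic methods (Chen–Kumagai [5]) and by Moser's method (Kassmann [12]). It has also been proved by De Giorgi's method (Caffarelli–Chan–Vasseur [3], Di Castro–Kuusi–Palatucci [7], Cozzi [6]). There are short barrier proofs for non-divergence equations (Silvestre [16]) and for constant $k$ (Iannizzotto–Mosconi–Squassina [10]). These rely on pointwise bounds for the operator applied to a smooth function, which fail for general measurable $k$ when $s\ge1/2$.

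The best dependence on $L$ that we know of is due to Mosconi.

**Theorem (Mosconi [14]).** *For every $\delta>0$ there are $a_\delta\in(0,2s)$ and $C_\delta$, depending only on $N,s,\delta$, such that bounded weak solutions in $B_1$ belong to $C^{a_\delta/L^{1+\delta}}(B_{1/2})$ and satisfy*
$$
\operatorname{osc}_{B_r}u\le C_\delta\,L\,\|u\|_\infty\,r^{a_\delta/L^{1+\delta}},\qquad 0<r\le1 .
$$

His proof first bounds the torsion function from below, using a Caccioppoli inequality for negative powers, the fractional Sobolev inequality and two iterations. The comparison principle then gives a weak Harnack inequality. An induction over scales with tail estimates completes the argument. He leaves open whether the torsion bound holds with $\delta=0$, and notes that this would give an exponent of order $1/L$.

Polynomial dependence on $L$ is a nonlocal phenomenon. For second-order equations in dimension $N\ge3$, Guerra [9] recently showed that the exponent can be exponentially small in $\sqrt L$.

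### What is new

**Theorem 1.** *Every solution $u$ in $B_1$ has a representative such that*
$$
|u(x)-u(y)|\le C\,\|u\|_\infty\,|x-y|^{c/L}\qquad\text{for all }x,y\in B_{1/2}.
$$
*Moreover, $\operatorname{osc}_{B_r}u\le C\|u\|_\infty\, r^{c/L}$ for $0<r\le1$.*

This contains Mosconi's theorem, with $a_\delta=\min\{c,s\}$ for every $\delta$. It removes both the loss $\delta$ and the factor $L$ in front of the estimate.

The main contribution is the proof, which is given in full in Section 2. One choice of test function, one symmetrization and one pointwise inequality give
$$
\iint_{B_r\times B_r}|u(x)-u(z)|^p\,dx\,dz\le Cr^{2N+1},\qquad p\approx L,
$$
directly at every radius, for solutions with $0\le u\le 1$. The usual telescoping of averages turns this into Hölder continuity with exponent $1/p$. The only outside tools are Fubini's theorem, Hölder's inequality and Lebesgue's differentiation theorem. None of the steps of [14] listed above is needed. In particular, we bypass the question about the torsion function and do not settle it.

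Section 3, which is not needed for Theorem 1, shows that the exponent has the right order.

**Theorem 2.** *Let $N>2s$ and $0<\alpha\le s$. There are a symmetric coefficient $k$ with $1\le k\le C/\alpha$ and a continuous solution $u$ in $B_1$ such that $u(te_1)=t^\alpha$ for $0\le t<1$.*

Thus, for $N>2s$, the optimal Hölder exponent is comparable to $1/L$ as $L\to\infty$. Some restriction on $N$ is necessary, since for $N=1<2s$ finite energy already implies $C^{s-1/2}$ regularity.

### Related ideas

Working with $u(x)-u(z)$ is the doubling of variables familiar from the Ishii–Lions method [11]. Powers of increments $u(x+h)-u(x)$ are used as test functions by Brasco–Lindgren–Schikorra [2] and Nowak [15]. They subtract a translate of the equation, a step that uses translation invariance of the kernel. We instead treat $u(z)$ as a constant. That long-range interactions supply a useful extra term in energy estimates is an idea of [3]; see also [6]. The telescoping step is Campanato's [4], with radii adapted to $p$ as in Garsia–Rodemich–Rumsey [8]. For other irregular homogeneous solutions of nonlocal equations, see Balci–Diening–Kassmann–Lee [1].

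## 2. Proof of Theorem 1

Put $M=2N+1$ and
$$
c_0=\int_{\mathbb R^N}\frac{dh}{(1+|h|)^{N+2s}},\qquad
c_1=\frac Ms\int_{\mathbb R^N}\frac{\big((1+|h|)^s-1\big)\big(1-(1+|h|)^{-M}\big)}{|h|^{N+2s}}\,dh .
$$
Both are finite: the second integrand is $O(|h|^{2-N-2s})$ at the origin and $O(|h|^{-N-s})$ at infinity. Let $q$ be the least **odd** integer with
$$
q\ge M/s\qquad\text{and}\qquad q\ge 4c_1L/c_0, \tag{2}
$$
and let $p=q+1$. Then $p\le CL$.

**Proposition 3.** *If $u$ is a solution in $B_2$ and $0\le u\le1$ on $\mathbb R^N$, then*
$$
\iint_{B_r\times B_r}|u(x)-u(z)|^p\,dx\,dz\le C\,r^{2N+1}\qquad\text{for }0<r\le1 .
$$

*Proof.* **Step 1: the test function.** Fix $r$. The function $G(t)=\operatorname{sgn}(t)(|t|-1)_+$ is odd, nondecreasing and $1$-Lipschitz. Define
$$
\rho(x,z)=r+|x|+|z|,\qquad v(x,z)=\frac{(u(x)-u(z))^q}{\rho(x,z)^M},\qquad w=G(v).
$$
Then $v$ and $w$ are bounded, $w(z,x)=-w(x,z)$, and $w$ vanishes outside $E=\{|v|>1\}$. Since $|u(x)-u(z)|\le1$, we have $\rho<1$ on $E$. In particular $E\subset B_1\times B_1$.

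For fixed $z$, the function $w(\cdot,z)$ vanishes outside $B_1$ and is a Lipschitz function of the pair $(u(x),x)$. It is therefore admissible in (1). Setting
$$
T(x,y,z)=(u(x)-u(y))\,(w(x,z)-w(y,z)),
$$
we get $\iint T_+J\,dx\,dy=\iint T_-J\,dx\,dy$ for every $z$.

The kernel
$$
S(x,y,z)=(r+|x|+|y|+|z|)^{-N-2s}
$$
is symmetric in all three variables and satisfies $0\le S\le J(x,y)$. Hence $TS\le T_+J$, and integrating over $\mathbb R^{3N}$ gives
$$
\iiint T\,S\;\le\;L\iiint\frac{T_-}{|x-y|^{N+2s}} . \tag{3}
$$
This is the only use of the equation. We will express both sides through the finite measure
$$
d\nu=\mathbf 1_E(x,z)\,|u(x)-u(z)|\,\rho(x,z)^{-2s}\,dx\,dz .
$$

**Step 2: the left side of (3).** The function $w(x,z)S(x,y,z)$ is integrable on $\mathbb R^{3N}$, so we may split
$$
\iiint TS=\iiint (u(x)-u(y))\,w(x,z)\,S+\iiint (u(y)-u(x))\,w(y,z)\,S .
$$
In the last integral rename $(x,y,z)$ as $(y,z,x)$. Its integrand becomes
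$$
(u(z)-u(y))\,w(z,x)\,S=(u(y)-u(z))\,w(x,z)\,S,
$$
so $u(y)$ cancels in the sum. Since $\int S\,dy=c_0\,\rho(x,z)^{-2s}$, we obtain
$$
\iiint TS=\iiint (u(x)-u(z))\,w(x,z)\,S=c_0\int(|v|-1)\,d\nu . \tag{4}
$$

**Step 3: the right side of (3).** The integrand is symmetric in $x$ and $y$, so at the cost of a factor $2$ we restrict to $|x|\le|y|$. Write
$$
a=u(x)-u(z),\qquad b=u(y)-u(z),\qquad \rho=\rho(x,z),\qquad \tau=\rho(y,z)/\rho .
$$
Then $1\le\tau\le1+|x-y|/\rho$, and
$$
T=(a-b)\big(G(a^q\rho^{-M})-G(\tau^{-M}b^q\rho^{-M})\big).
$$
We claim that
$$
T_-\le(\tau^{M/q}-1)(1-\tau^{-M})\,|a|\,|v(x,z)|\,\mathbf 1_E(x,z). \tag{5}
$$
Neither side changes under $(a,b)\mapsto(-a,-b)$, so we may assume $a\ge0$ and $T<0$. If $b\le a$, both factors of $T$ would be nonnegative. Hence $b>a$, and so
$$
G(a^q\rho^{-M})>G(\tau^{-M}b^q\rho^{-M})\ge0 .
$$
This forces $(x,z)\in E$ and $a<b<\tau^{M/q}a$. As $G$ is $1$-Lipschitz,
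$$
T_-\le(b-a)\,(a^q-\tau^{-M}b^q)\,\rho^{-M}\le(\tau^{M/q}-1)\,a\cdot(1-\tau^{-M})\,a^q\rho^{-M},
$$
which is (5).

Since $M/q\le s$, convexity of $t\mapsto\tau^t$ gives $\tau^{M/q}-1\le\frac{M}{sq}(\tau^s-1)$. Now integrate in $y$, substituting $y=x+\rho h$ and using $\tau\le1+|h|$. By the definition of $c_1$ and by (2),
$$
L\iiint\frac{T_-}{|x-y|^{N+2s}}\le\frac{2c_1L}{q}\int|v|\,d\nu\le\frac{c_0}2\int|v|\,d\nu . \tag{6}
$$

**Step 4: absorption.** The integral $\int|v|\,d\nu$ is finite, so (3), (4) and (6) give
$$
\int|v|\,d\nu\le2\int d\nu\le2\iint_{B_1\times B_1}|x|^{-s}|z|^{-s}\,dx\,dz=C .
$$
The function $|u(x)-u(z)|^p\rho^{-M}=|u(x)-u(z)|\,|v|$ is at most $1$ outside $E$. Its integral over $E$ is at most $\int|v|\,d\nu$, because $\rho<1$ there. Therefore
$$
\iint_{B_1\times B_1}\frac{|u(x)-u(z)|^p}{\rho(x,z)^{M}}\,dx\,dz\le C .
$$
Since $\rho\le3r$ on $B_r\times B_r$, the proposition follows. $\square$

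*Proof of Theorem 1.* We may assume $u\not\equiv0$. Replacing $u$ by $\frac12+\frac{u}{2\|u\|_\infty}$, we may also assume $0\le u\le1$.

Let $x_0\in B_{1/2}$. The function $u(x_0+\cdot/4)$ is a solution in $B_2$ for a coefficient with the same bounds. Proposition 3 gives
$$
\iint_{B_r(x_0)\times B_r(x_0)}|u(x)-u(z)|^p\,dx\,dz\le Cr^{2N+1},\qquad 0<r\le\tfrac14 .
$$
Write $u_B$ for the average of $u$ over $B$. If $B',B''\subset B_r(x_0)$ are balls of radii at least $2^{-p}r$, Hölder's inequality yields
$$
|u_{B'}-u_{B''}|\le\big(C\,2^{2Np}\,r\big)^{1/p}\le C\,r^{1/p}. \tag{7}
$$
Apply (7) at the radii $r_j=2^{-pj}r$, $j\ge0$, to get
$$
|u_{B_{r_j}(x_0)}-u_{B_{r_{j+1}}(x_0)}|\le C\,2^{-j}r^{1/p}.
$$
Summing over $j$ gives $|u(x_0)-u_{B_r(x_0)}|\le Cr^{1/p}$ at every Lebesgue point $x_0\in B_{1/2}$.

Let $x,y\in B_{1/2}$ be distinct Lebesgue points and put $r=|x-y|$. If $r\le1/8$, use the last bound at $x$ and at $y$, and use (7) for $B_r(x),B_r(y)\subset B_{2r}(x)$. This gives
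$$
|u(x)-u(y)|\le C|x-y|^{1/p}.
$$
For $r>1/8$ the same bound is trivial. Since $|x-y|<1$ and $1/p\ge c/L$, the Hölder estimate follows. It implies the oscillation bound for $r\le1/2$, and for $1/2<r\le1$ that bound is trivial. $\square$

**Remark.** The proof works because the constant in the identity (4) does not depend on $q$, while the error (6) is of order $L/q$. The constant $c_1$ grows like $(1-s)^{-1}$, so the exponent degenerates as $s\to1$, as it does in [14].

## 3. Optimality: proof of Theorem 2

In this section the constants $C$ do not depend on $\alpha\in(0,s]$. Write $\hat x=x/|x|$, $J_0(x,y)=|x-y|^{-N-2s}$ and
$$
\mathcal K_Ju(x)=\mathrm{p.v.}\!\int(u(x)-u(y))\,J(x,y)\,dy .
$$
Let $\Sigma^\pm=\{\theta\in\mathbb S^{N-1}:\pm\theta_1>1/2\}$, and let $\sigma$ be their common surface measure (counting measure if $N=1$). Fix a smooth $g:\mathbb S^{N-1}\to[-1,1]$ with $g=\pm1$ on $\Sigma^\pm$, and put $U(x)=|x|^\alpha g(\hat x)$. By homogeneity,
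$$
\mathcal K_{J_0}U(x)=|x|^{\alpha-2s}f(\hat x),\qquad x\ne0 .
$$
Here $|f|\le C$, because $U$ is uniformly $C^2$ near the unit sphere and $|U(y)|\le1+|y|^s$. We cancel $f$ by adding nonnegative symmetric kernels to $J_0$.

**Step 1: a homogeneous solution.** For a bounded function $b\ge0$ on the sphere, define
$$
J^+(x,y)=J^+(y,x)=\sigma^{-1}\,b(\hat x)\,\mathbf 1_{\Sigma^+}(\hat y)\,|y|^{-N-2s}\qquad\text{for }0<|x|<|y| .
$$
Integrating separately over $|y|>1$ and $|y|<1$, we find for $|\theta|=1$ that
$$
\mathcal K_{J^+}U(\theta)=-b(\theta)P(\theta)+\mathbf 1_{\Sigma^+}(\theta)\,\frac1\sigma\int_{\mathbb S^{N-1}}b\,Q, \tag{8}
$$
where
$$
P=\frac{\alpha}{2s(2s-\alpha)}+\frac{1-g}{2s},\qquad
Q=\frac{\alpha}{N(N+\alpha)}+\frac{1-g}{N+\alpha}.
$$
We have $P\ge\alpha/4$, and comparing term by term gives $0<Q/P\le2s/N<1$. Consequently the linear equation
$$
R=\frac1\sigma\int_{\mathbb S^{N-1}}(f_++R\,\mathbf 1_{\Sigma^+})\,\frac QP
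$$
has a solution $R\in[0,C]$.

Take $b=(f_++R\,\mathbf 1_{\Sigma^+})/P$. Then (8) equals $-f_+(\theta)$. Also $0\le J^+\le C\alpha^{-1}J_0$, since $b\le C/\alpha$ and $|x-y|\le2\max\{|x|,|y|\}$.

The same construction for $-U$ and $\Sigma^-$ gives a kernel $J^-$ with the same bounds and with $\mathcal K_{J^-}U=f_-$ on the sphere. By homogeneity, $J_1=J_0+J^++J^-$ satisfies $\mathcal K_{J_1}U=0$ on $\mathbb R^N\setminus\{0\}$.

**Step 2: making it bounded.** Let $D^\pm=B_1(\pm5e_1)$. Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and $\psi\in C_c^\infty(\mathbb R^N\setminus\overline{B_3})$ with $\psi=\pm2$ on $D^\pm$. Put $u=\chi U+\psi$. For $0<|x|<1$,
$$
F(x):=\mathcal K_{J_1}u(x)=\int_{|y|\ge2}(U-u)(y)\,J_1(x,y)\,dy ,
$$
so $|F|\le C/\alpha$. Define
$$
J_2(x,y)=J_2(y,x)=\frac{F_\pm(x)}{|B_1|\,(2\mp u(x))}\qquad\text{for }x\in B_1\setminus\{0\},\ y\in D^\pm,
$$
and $J_2=0$ elsewhere. Since $|u|\le1$ in $B_1$, we have $0\le J_2\le C\alpha^{-1}J_0$. Moreover $\mathcal K_{J_2}u=-F_++F_-=-F$ in $B_1\setminus\{0\}$. Thus the symmetric kernel $J=J_1+J_2$ satisfies
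$$
J_0\le J\le C\alpha^{-1}J_0,\qquad \mathcal K_Ju=0\quad\text{in }B_1\setminus\{0\}.
$$

**Step 3: the weak formulation.** The function $u$ is bounded, has compact support and satisfies $|\nabla u(x)|\le C/|x|$. Hence
$$
\int(u(x)-u(y))^2J_0(x,y)\,dy\le C|x|^{-2s}.
$$
Since $N>2s$, it follows that $[u]_{s,\mathbb R^N}<\infty$.

Let $\varphi\in C_c^\infty(B_1\setminus\{0\})$. For $x$ near its support, $u$ is smooth and $(J-J_0)(x,\cdot)$ is uniformly bounded. By symmetry and dominated convergence, the left side of (1) equals $2\int\varphi\,\mathcal K_Ju=0$.

Such $\varphi$ are dense among all test functions for the seminorm $[\,\cdot\,]_{s,\mathbb R^N}$. To see this, first mollify and then multiply by $1-\chi(x/\varepsilon)$. The second operation makes an error whose squared seminorm is $O(\varepsilon^{N-2s})$.

Hence $u$ is a solution in $B_1$ for $k=J/J_0$, and $u(te_1)=U(te_1)=t^\alpha$ for $0\le t<1$. $\square$
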